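\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\remark}{\medskip\par\noindent {\bf Remark.~~}}

\begin{document}

\title{Shortest circuit covers of signed graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $SCC(G)$ be the least total length of a family of signed circuits covering
the edges of a signed graph $G$. Cheng, Lu, Luo and Zhang proved that an
s-bridgeless signed graph with negativeness $\epsilon_N>0$ satisfies
$$SCC(G)~\leq~|E|+3|V|+\min\{\tfrac23|E|+\tfrac43\epsilon_N-7,~|V|+2\epsilon_N-8\},$$
and gave a smaller bound for $2$-edge-connected graphs of even negativeness.
We give a short proof of both bounds. An even set of negative edges is covered
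with the help of one eulerian trail, and a
$\mathbb{Z}_2\times\mathbb{Z}_2$-labeling of the tree of bridges shows that two
even sets always suffice.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Graphs are finite, and loops and parallel edges are allowed. Standard terms are
used as in \cite{BM}; those for signed graphs are recalled in
Section~\ref{S:notation}. We write $SCC(G)$ for the least total length of a
family of circuits (signed circuits, if $G$ is signed) that covers all edges of
$G$.

Two classical estimates are available for a bridgeless ordinary graph. Alon and
Tarsi \cite{AT} and Bermond, Jackson and Jaeger \cite{BJJ} showed that
$SCC(G)\leq\frac53|E|$, and Fan \cite{Fan} showed that $SCC(G)\leq|E|+|V|-1$.

For s-bridgeless signed graphs, the first estimate was $SCC(G)\leq 11|E|$, due
to M\'a\v{c}ajov\'a, Raspaud, Rollov\'a and \v{S}koviera \cite{MRRS}. The
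subject of this paper is the following improvement.

\begin{theorem}\label{TH:main}
{\rm (Cheng, Lu, Luo and Zhang \cite{CLLZ})}
The following hold for every s-bridgeless signed graph $G$ whose negativeness
$\epsilon_N$ is positive.

(1) With $z_1=\min\{\frac23|E|+\frac43\epsilon_N-7,~|V|+2\epsilon_N-8\}$,
$$SCC(G)~\leq~|E|+3|V|+z_1.$$

(2) Suppose also that $\epsilon_N$ is even and $G$ is $2$-edge-connected. Then,
with $z_2=\min\{\frac23|E|+\frac13\epsilon_N-4,~|V|+\epsilon_N-5\}$,
$$SCC(G)~\leq~|E|+2|V|+z_2.$$
\end{theorem}

Theorem~\ref{TH:main} gives $SCC(G)\leq\frac{14}{3}|E|$. The coefficient was
later lowered to $\frac{25}{6}$ by Chen and Fan \cite{CF}, to $\frac{11}{3}$ by
Kaiser, Lukot'ka, M\'a\v{c}ajov\'a and Rollov\'a \cite{KLMR}, and to
$\frac{19}{6}$ by Wu and Ye \cite{WY}.

Much of the work in \cite{CLLZ,KLMR,WY} is caused by bridges and by an odd
number of negative edges. These proofs cut the graph apart, attach negative
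loops to the parts, apply induction, and glue the barbells through the new
loops. They must therefore control how often each loop is covered, which leads
to a case analysis on loops and parity.

In this paper Theorem~\ref{TH:main} is proved by a direct construction that
needs none of these steps. The point is that the negative edges can be written
as a union of two sets of even size so that each bridge splits one of the two
sets into odd parts (Lemma~\ref{LE:two}). This disposes of bridges and parity
together, and the remaining even case has a short proof (Lemma~\ref{LE:even}).
Apart from textbook facts, we quote only the two estimates for ordinary graphs,
which are used in \cite{CLLZ} for the same purpose. We do not improve the
coefficients of \cite{CF,KLMR,WY}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and terminology}\label{S:notation}

An {\em edge cut} of $G$ is the set $\delta(U)$ of edges with exactly one end
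in some $U\subseteq V(G)$. A subgraph is {\em even} if all its degrees are
even. An even subgraph decomposes into circuits and meets every edge cut in an
even number of edges. If $b$ is a bridge of a connected graph $G$, the two
components of $G-b$ are the {\em sides} of $b$.

In a {\em signed graph} each edge is declared positive or negative, and
$E_N(H)$ stands for the set of negative edges of a subgraph $H$. A circuit $C$
is {\em balanced} or {\em unbalanced} according as $|E_N(C)|$ is even or odd.
Two unbalanced circuits with exactly one common vertex form a {\em short
barbell}. Two vertex-disjoint unbalanced circuits, together with a path that
joins them and has no inner vertex on either, form a {\em long barbell}. The
{\em signed circuits} are the balanced circuits and the barbells of both kinds.

A family $\mathcal F$ of signed circuits {\em covers} the edges that lie in its
members, and its {\em length} is
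$\ell(\mathcal F)=\sum_{C\in\mathcal F}|E(C)|$. If some such family covers
$E(G)$, then $G$ is {\em s-bridgeless}, and $SCC(G)$ is the least length of a
family that does so.

To {\em switch} at $U\subseteq V(G)$ is to change the sign of each edge of
$\delta(U)$. This does not affect the balance of any circuit, and so does not
affect $SCC(G)$.

\begin{definition}
The {\em negativeness} $\epsilon_N=\epsilon_N(G)$ is the least number of
negative edges that can be reached from $G$ by switching. A connected signed
graph is {\em g-bridgeless} if it has no bridge both of whose sides have even
negativeness.
\end{definition}

\begin{definition}
Let $G$ be a connected signed graph. An {\em even set} is a subset
$S\subseteq E_N(G)$ of even size. A bridge of $G$ is {\em $S$-odd} if each of
its sides contains an odd number of edges of $S$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
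\section{The main lemma and an outline of the proof}

The argument of \cite{CLLZ} establishes part (2) for all connected g-bridgeless
graphs of even negativeness. We prove this form too. It contains
Theorem~\ref{TH:main}, since a $2$-edge-connected graph is g-bridgeless.

\begin{theorem}\label{TH:g}
Let $G$, $z_1$ and $z_2$ be as in Theorem~\ref{TH:main}; thus $G$ is
s-bridgeless and $\epsilon_N>0$.

(1) $SCC(G)\leq|E|+3|V|+z_1$.

(2) $SCC(G)\leq|E|+2|V|+z_2$ whenever $G$ is connected and g-bridgeless and
$\epsilon_N$ is even.
\end{theorem}

Everything that involves signs is contained in the next lemma.

\begin{lemma}\label{LE:main}
Let $G$ be a connected s-bridgeless signed graph with
$|E_N(G)|=\epsilon_N>0$, and put $p=|V|-1+\epsilon_N$. Then there is a family
$\mathcal F$ of signed circuits that covers $E_N(G)$ and all bridges of
$G-E_N(G)$, such that

(1) $\ell(\mathcal F)\leq 3p-4$, and

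(2) $\ell(\mathcal F)\leq\frac32p-1\leq 2p-2$ if $G$ is g-bridgeless and
$\epsilon_N$ is even.
\end{lemma}

In Section~\ref{S:even} we construct a short family of signed circuits for one
even set. Lemma~\ref{LE:main} is obtained in Section~\ref{S:lemma} by using
this construction at most twice. The edges not mentioned in the lemma form a
bridgeless graph with no negative edge, which is covered in
Section~\ref{S:theorem} by means of the following two theorems.

\begin{theorem}\label{TH:53}
{\rm (Alon and Tarsi \cite{AT}; Bermond, Jackson and Jaeger \cite{BJJ})}
Every $2$-edge-connected ordinary graph has a circuit cover of length at most
$\frac53|E|$.
\end{theorem}

\begin{theorem}\label{TH:Fan}
{\rm (Fan \cite{Fan})}
Every $2$-edge-connected ordinary graph has a circuit cover of length at most
$|E|+|V|-1$.
\end{theorem}

Several ingredients are borrowed. The division into a positive bridgeless part
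and a spanning tree with the negative edges added comes from \cite{CLLZ}. So do
the even subgraph and its decomposition in the proof of Lemma~\ref{LE:even}.
That lemma is close to the even cases treated in \cite{WY} and
\cite[Corollary~2.6]{KLMR}. Pairing unbalanced circuits alternately along an
eulerian trail is done for trees of circuits in \cite[Lemma~2.2]{KLMR}, where
the idea is credited to earlier work on signed eulerian graphs; here the trail
runs through the whole subgraph, so no reduction to trees of circuits is
needed. The labeling in Lemma~\ref{LE:two} is in essence the folklore
nowhere-zero $4$-flow on a tree with one apex vertex added. Two $2$-factors,
each with an even number of negative edges, are used by Xu, Li and Hou
\cite{XLH} in one case of their proof for $3$-edge-colorable cubic graphs. What
appears to be new is the use of such a labeling to reduce an arbitrary
s-bridgeless graph to the even case.

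%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Signed circuit covers of even sets}\label{S:even}

\begin{lemma}\label{LE:even}
Let $G$ be a signed graph with a spanning tree $T$ of positive edges, and let
$S$ be a nonempty even set. Then there is a family $\mathcal F_S$ of signed
circuits with
$$\ell(\mathcal F_S)~\leq~\tfrac32(|V|-1+|S|)-1$$
that covers
\begin{itemize}
\item[(a)] $S$ and every $2$-edge-cut of $G$ that meets $S$, and
\item[(b)] every $S$-odd bridge of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X=T+S$, and let $H\subseteq X$ be the symmetric difference of the
fundamental circuits, with respect to $T$, of the edges of $S$. Then $H$ is
even and $E_N(H)=S$. Hence $H$ contains all edges listed in (a).

Remove from $H$ the edge sets of balanced circuits and short barbells, one at a
time, for as long as possible. Let $\mathcal D$ be the family of signed
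circuits removed. What remains is even, so it decomposes into circuits
$C_1,\ldots,C_h$, all unbalanced. The number $h$ is even, because $H$ and all
members of $\mathcal D$ have an even number of negative edges.

The circuits $C_1,\ldots,C_h$ are vertex-disjoint. Indeed, if $C_i$ and $C_j$
had exactly one common vertex, they would form a short barbell. If they had
more, some path in $C_j$ would join two distinct vertices of $C_i$ and have no
inner vertex on $C_i$. Since $C_i$ is unbalanced, one of its two arcs between
these vertices would complete the path to a balanced circuit. In both cases the
removal could have continued.

We now define a family $\mathcal F_S$ that covers $H$ and satisfies
\begin{equation}\label{EQ:even}
\ell(\mathcal F_S)~\leq~|E(X)|+\tfrac12|E(H)|-1.
\end{equation}
This gives the required length, since $|E(H)|\leq|E(X)|=|V|-1+|S|$. If $h=0$,
take $\mathcal F_S=\mathcal D$. Its length is $|E(H)|$, and (\ref{EQ:even})
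holds because $2\leq|E(H)|\leq|E(X)|$.

Suppose that $h\geq2$. Doubling the edges of $X$ that are not in $H$ gives a
connected even graph. A closed eulerian trail of this graph is a closed walk
$W$ in $X$, of length $2|E(X)|-|E(H)|$, that uses each edge of $H$ once. Choose
an edge $e_i$ of each $C_i$, and number the circuits so that $e_1,\ldots,e_h$
occur on $W$ in this cyclic order, with indices modulo $h$. The part of $W$
strictly between $e_i$ and $e_{i+1}$ is a walk from $C_i$ to $C_{i+1}$. It
therefore contains a path $P_i$ that joins these two circuits and has no inner
vertex on either. (The path may meet the other circuits.) Thus
$B_i=C_i\cup P_i\cup C_{i+1}$ is a long barbell. Both families
$$\mathcal D\cup\{B_1,B_3,\ldots,B_{h-1}\}\qquad\mbox{and}\qquad
\mathcal D\cup\{B_2,B_4,\ldots,B_h\}$$
cover $H$, and their lengths add up to
$$2|E(H)|+\sum_{i=1}^h|E(P_i)|~\leq~2|E(H)|+\big(2|E(X)|-|E(H)|-h\big).$$
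As $h\geq2$, the shorter family satisfies (\ref{EQ:even}). We take it as
$\mathcal F_S$.

It remains to check (b). Let $b$ be an $S$-odd bridge and $R$ a side of $b$.
Each member of $\mathcal D$ and each $C_i$ lies within one side of $b$. Since
$R$ contains an odd number of negative edges of $H$, it contains an odd number
of the circuits $C_i$. The long barbells of $\mathcal F_S$ divide
$C_1,\ldots,C_h$ into pairs, so one of them joins a circuit in $R$ to a circuit
outside $R$. This barbell contains $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{LE:main}}\label{S:lemma}

Throughout this section, $G$ is a connected s-bridgeless signed graph,
$N=E_N(G)$, and $|N|=\epsilon_N>0$. We begin with some standard facts.

\begin{lemma}\label{LE:basic}
(1) No edge cut has more negative than positive edges. In particular, $G-N$ is
connected and all bridges of $G$ are positive.

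(2) $|N|\geq2$, and each side of each bridge of $G$ contains a negative edge.

(3) If $G$ is g-bridgeless and $|N|$ is even, then all bridges of $G$ are
$N$-odd.
\end{lemma}

\begin{proof}
(1) If $\delta(U)$ had more negative than positive edges, switching at $U$
would reduce $|N|$.

(2) A signed circuit through a negative edge contains at least two negative
edges. A signed circuit through a bridge is a long barbell with an unbalanced
circuit in each side.

(3) Let $R$ be a side of a bridge $b$. Switching at $U\subseteq V(R)$ and at
$V(R)-U$ have the same effect on $R$, and one of these two sets contains no end
of $b$. So every switching of $R$ can be carried out in $G$ without changing
any other sign, and hence $|E_N(R)|=\epsilon_N(R)$. These numbers for the two
sides of $b$ have the even sum $|N|$ and are not both even. Therefore both are
odd.
\end{proof}

\begin{lemma}\label{LE:two}
There are even sets $S_1$ and $S_2$ such that $S_1\cup S_2=N$ and every bridge
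of $G$ is $S_1$-odd or $S_2$-odd.
\end{lemma}

\begin{proof}
Let $B$ be the set of bridges of $G$, and call the components of $G-B$
{\em pieces}. Contracting the pieces turns $G$ into a tree with edge set $B$.
For a piece $Q$, let $I(Q)$ consist of the negative edges of $Q$ and the
bridges incident with $Q$. Then $|I(Q)|\geq2$: this is clear if $Q$ is incident
with at least two bridges, and otherwise it follows from
Lemma~\ref{LE:basic}-(2).

We give each $e\in N\cup B$ a nonzero label
$\phi(e)\in\mathbb Z_2\times\mathbb Z_2$ so that
\begin{equation}\label{EQ:sum}
\sum_{e\in I(Q)}\phi(e)=0\qquad\mbox{for every piece $Q$.}
\end{equation}
The three nonzero elements $x,y,z$, named in any order, satisfy $x+x=0$ and
$x+y+z=0$. Hence, for every $d\geq2$, zero is a sum of $d$ nonzero elements, one
of which may be prescribed. Root the tree and treat the pieces in order of
distance from the root. When $Q$ is reached, the only labeled member of $I(Q)$
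is the bridge to its parent, if it has one. So the other members can be labeled
to satisfy (\ref{EQ:sum}).

Add the equations (\ref{EQ:sum}) first over all pieces, and then over the
pieces in one side $R$ of a bridge $b$. The label of a bridge counted twice
cancels, so
$$\sum_{e\in N}\phi(e)=0\qquad\mbox{and}\qquad
\sum_{e\in E_N(R)}\phi(e)=\phi(b)\neq0.$$
For $j=1,2$, let $S_j$ be the set of edges of $N$ whose label has $j$-th
coordinate $1$. Then $S_1\cup S_2=N$, as the labels are nonzero. The first
equation shows that both sets are even. The second shows that $b$ is $S_j$-odd
whenever $\phi(b)$ has $j$-th coordinate $1$.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{LE:main}.}
By Lemma~\ref{LE:basic}, $p\geq2$ and $G$ has a spanning tree $T$ of positive
edges, so Lemma~\ref{LE:even} is available. A bridge $f$ of $G-N$ is the only
positive edge of some edge cut of $G$. By Lemma~\ref{LE:basic}-(1), this cut is
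either $\{f\}$ or $\{e,f\}$ with $e\in N$. It is therefore enough to cover $N$,
the $2$-edge-cuts that meet $N$, and the bridges of $G$.

If $|N|$ is even and all bridges of $G$ are $N$-odd, then $\mathcal F_N$ covers
these edges, and
$$\ell(\mathcal F_N)~\leq~\tfrac32p-1~\leq~2p-2~\leq~3p-4.$$
By Lemma~\ref{LE:basic}-(3), this includes the situation of part (2).

Otherwise, take $S_1$ and $S_2$ from Lemma~\ref{LE:two}. They are nonempty and
distinct, or we would be in the previous case. Both have even size, so
$|S_1\triangle S_2|\geq2$ and
$|S_1|+|S_2|=2|N|-|S_1\triangle S_2|\leq2\epsilon_N-2$. The family
$\mathcal F_{S_1}\cup\mathcal F_{S_2}$ covers the required edges, and its
length is at most
$$\tfrac32\big(2(|V|-1)+|S_1|+|S_2|\big)-2~\leq~\tfrac32(2p-2)-2~<~3p-4.$$
The lemma follows. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{TH:g}}\label{S:theorem}

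After switching we may assume that $|E_N(G)|=\epsilon_N$. Put $k=3$ for part
(1) and $k=2$ for part (2). We show that
\begin{equation}\label{EQ:final}
\begin{split}
SCC(G)~\leq~&\min\{\tfrac53(|E|-\epsilon_N),~|E|-\epsilon_N+|V|-1\}\\
&+k(|V|-1+\epsilon_N)-2(k-1).
\end{split}
\end{equation}

Suppose first that $G$ is connected. Let $G_1$ be obtained from $G-E_N(G)$ by
deleting all bridges of that graph. Then $G_1$ is bridgeless and has at most
$|E|-\epsilon_N$ edges, and all its circuits are balanced. By
Theorems~\ref{TH:53} and~\ref{TH:Fan}, applied to its components, $G_1$ has a
circuit cover whose length is at most the minimum in (\ref{EQ:final}).
Lemma~\ref{LE:main} covers all other edges of $G$ with total length at most
$k(|V|-1+\epsilon_N)-2(k-1)$. This proves (\ref{EQ:final}).

Now let $G$ be disconnected, so that $k=3$. Each component is s-bridgeless and
has as few negative edges as switching allows. A component with a negative edge
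satisfies (\ref{EQ:final}), and there is at least one such component. A
component with no negative edge is bridgeless, so by Theorems~\ref{TH:53}
and~\ref{TH:Fan} it satisfies (\ref{EQ:final}) with the term $-2(k-1)$ omitted.
Adding these inequalities gives (\ref{EQ:final}) for $G$, because a sum of
minima is at most the minimum of the sums, and the numbers $|V(Q)|-1$ of the
components $Q$ add up to at most $|V|-1$.

Finally, the right-hand side of (\ref{EQ:final}) equals
$$|E|+k|V|+\min\{\tfrac23|E|+(k-\tfrac53)\epsilon_N-(3k-2),~
|V|+(k-1)\epsilon_N-(3k-1)\}.$$
This is $|E|+3|V|+z_1$ for $k=3$ and $|E|+2|V|+z_2$ for $k=2$.
Theorem~\ref{TH:g}, and with it Theorem~\ref{TH:main}, is proved. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
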